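\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\CAP}{\mathrm{CAP}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\acap}{\alpha_{\mathrm{cap}}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Qc}{\mathcal{Q}}

\title{The Exact Welfare Ratio of Seller-Offering with a Price Cap\\ in Bilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller and a buyer have independent private values for one item. The seller makes a take-it-or-leave-it offer, which may not exceed a cap set by a designer. What fraction of the first-best welfare does the best cap secure on every instance? The exact ratios of fixed prices ($0.7380$) and of buyer-offering with a reserve ($0.8015$) were found recently. For price caps, the answer was known to lie between $0.7380$ and $0.7933$.

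We show that it equals $0.779\ldots$, a constant defined by maximizing an explicit integral over one parameter. The guarantee covers all nonnegative distributions with finite means and all tie-breaking rules. No other restriction of the seller's offers guarantees more. The constant is therefore the optimal welfare ratio of deterministic, ex post individually rational, budget-balanced mechanisms in which the buyer has a dominant strategy. This answers the buyer's side of a question of Dobzinski and Shaulker for deterministic mechanisms.

The proof builds a random cap greedily and bounds its mass by that of a seller distribution with a large atom at zero. This atom pays for replacing the buyer by one whose revenue curve is nondecreasing, against whom a cap acts as a fixed price. The resulting control problem has a one-switch solution, a truncated equal-revenue buyer.
\end{abstract}

\section{Introduction}

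A seller holds an indivisible item and values it at $S$, and a buyer values it at $B$. Both values are private. Efficiency calls for trade whenever $B>S$, but Myerson and Satterthwaite~\cite{MS83} proved that this is in general incompatible with incentive compatibility, voluntary participation and a balanced budget. One therefore asks what share of the efficient welfare a given institution can secure.

Perhaps the most familiar institution lets the seller name the price. The buyer then has a dominant strategy, but monopoly pricing can destroy almost all of the welfare~\cite{DS24}. The standard remedy is a price cap. It excludes the sellers whose cost lies above it and restrains the markup of the others. Unlike a fixed price, it leaves a low-cost seller free to charge less.

\subsection{The price-cap welfare ratio}

Let $S\sim F_S$ and $B\sim F_B$ be independent and nonnegative, with finite means. The designer announces a cap $p\ge0$. The seller observes her cost $s$ and either stays out or offers a price $q\le p$, so as to maximize her profit $(q-s)\Pp(B\ge q)$. Ties are resolved by an arbitrary measurable rule. The buyer accepts when $B\ge q$. Welfare is the value of the final owner, and $\SW(p)$ denotes its expectation. Put
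\[
\OPT:=\E[\max\{S,B\}],\qquad \CAP:=\sup_{p\ge0}\SW(p),\qquad
\acap:=\inf_{F_S,F_B:\ \OPT>0}\frac{\CAP}{\OPT}.
\]

More generally, the designer may announce a \emph{menu} $P\subseteq[0,\infty)$ of permitted offers, provided that each seller type has a best choice. Dobzinski and Shaulker~\cite[Proposition~2.6]{DS26} show that menus describe an entire class of mechanisms. Consider deterministic, Bayesian incentive compatible, ex post individually rational mechanisms in which the buyer's payment goes to the seller and nothing is paid without trade. Call such a mechanism \emph{buyer-dominant} if the buyer has a dominant strategy. Every buyer-dominant mechanism is implemented by letting the seller choose a most profitable offer from some menu.

\subsection{Prior bounds and the open question}

When both agents must have dominant strategies, one is led to fixed prices. After a series of improvements~\cite{BD21,KPV22,LRW23,CW23}, their ratio $0.73802\ldots$ was determined by Jiang, Gao, and Cai~\cite{JGC26} and independently by Lin et al.~\cite{LSD26}. Dobzinski and Shaulker~\cite{DS26} beat this constant by letting the buyer make the offer subject to a reserve. They asked for the exact guarantees of mechanisms in which only one side has a dominant strategy. Bellam and Nara~\cite{BN26} answered the question for deterministic mechanisms when that side is the seller. The ratio is $0.80150\ldots$, and a reserve achieves it.

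The buyer's side does not follow by symmetry. Reflecting all values exchanges the two agents and preserves gains from trade, but it does not preserve welfare~\cite{Bel26}. Up to tie-breaking, a cap does at least as well as the same number used as a fixed price, and we know of no better general lower bound. Bellam~\cite{Bel26} analyzes caps for buyers with two values. Jung~\cite{Jun26} gives an instance on which every cap obtains less than $0.793291$ of the optimum, when sellers with zero profit stay out. Table~\ref{tab:prior} collects the bounds.

\begin{table}[ht]
\centering\small
\caption{Bounds on $\acap$.}\label{tab:prior}
\smallskip
\begin{tabular}{@{}llll@{}}
\toprule
Work & Lower bound & Upper bound & Method\\
\midrule
Jiang--Gao--Cai~\cite{JGC26}, Lin et al.~\cite{LSD26} & $0.7380$ & -- & fixed prices\\
Liu--Qin--Wang~\cite{LQW26} & -- & $0.8883$ & second-best welfare\\
Jung~\cite{Jun26} & -- & $0.793291$ & hard instance\\
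\midrule
This paper & \multicolumn{2}{l}{$0.779\ldots$ (exact)} & ironing and optimal control\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Main result}

For $h>0$ and $0<r\le1/h$, define
\begin{equation}\label{eq:Lambda}
\Lambda(h,r):=r\int_0^{\log\frac1{hr}}
\frac{(1+rx)^2+r^2-(1+r^2)e^{-x}}{(1+rx)(1+r+rx)^2}\dd x,
\qquad
V(h):=\max_{0<r\le 1/h}\Lambda(h,r).
\end{equation}

\begin{theorem}[Exact welfare ratio of price caps]\label{thm:main}
The equation $V(h)=h$ has a unique solution $h_\star>0$. Under every tie-breaking rule,
\[
\acap=\alpha_\star:=\frac1{1+h_\star},\qquad\text{and}\qquad 0.779<\alpha_\star<0.7792 .
\]
In more detail:
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item \emph{(Universal guarantee.)} For every $F_B$ and $\delta>0$, there is a finitely supported random cap under which each seller cost $s\ge0$ yields expected welfare at least $\alpha_\star\E[\max\{s,B\}]-\delta$. Hence $\CAP\ge\alpha_\star\OPT$ on every instance.
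\item \emph{(Tightness.)} There is an explicit pair of bounded distributions with $\CAP=\alpha_\star\OPT$ when ties are broken against welfare.
\item \emph{(Optimality of caps.)} For every $\eta>0$, there is a pair of bounded distributions on which every menu, under every tie-breaking rule, has welfare at most $(\alpha_\star+\eta)\OPT$. Thus $\alpha_\star$ is the best guarantee of buyer-dominant mechanisms.
\end{enumerate}
\end{theorem}

Together with~\cite{BN26}, the theorem gives the deterministic answer for each side of the market. Asking for a dominant strategy on the seller's side alone leaves $0.8015$ of the optimum, on the buyer's side alone $0.779$, and on both sides $0.7380$. The random cap in part~(a) does not depend on $F_S$. The proof of the identity $\acap=\alpha_\star$ uses one numerical fact, $h_\star\ge0.28$, which follows from a single value of \eqref{eq:Lambda}.

\subsection{Approach}

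The main obstacle is that the seller's offer depends discontinuously on the buyer's distribution. An arbitrarily small change of the revenue curve $q\mapsto q\Pp(B\ge q)$ can move a seller from the cap to a much lower price. We remove this dependence in three steps.

First, we fix the buyer and assign weights to caps greedily, from the highest cost downward. The total weight equals the value of a weighted set of sellers that makes all of these caps equally good. After a translation, the lowest of these sellers has cost zero, and her weight is as large as the constraints permit (Section~\ref{sec:greedy}).

Second, we replace the revenue curve by its running maximum and contract the price axis so that first-best gains are preserved. Against the new buyer, offering the cap is optimal for every seller below it. The replacement increases the profits of some sellers. However, it changes the curve only where the zero-cost seller was charging less than the cap, and the extra gains that she created there cover the increase. The comparison holds cap by cap, except in one situation that we bound directly (Section~\ref{sec:iron}).

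Third, what remains is the fixed-price problem for buyers with nondecreasing revenue. Its first variation changes sign in a way that allows only one switch. The worst buyer accepts every price up to some level and has constant revenue beyond it (Section~\ref{sec:solve}).

Several ingredients are due to others. The price density and the equalizing seller for fixed prices come from Liu, Ren, and Wang~\cite{LRW23}. We use the density in the form given by Lin et al.~\cite{LSD26} and the seller in the transform form of Jiang, Gao, and Cai~\cite{JGC26}. The latter paper also solves its control problem by proving existence and then studying a switching function. The closest work is that of Bellam and Nara~\cite{BN26}. Their proof for reserves likewise combines a least random reserve, a projection onto instances in which everyone offers the reserve, and a one-switch lemma. They compare the two instances on average and use computer-certified inequalities. Here the atom at zero gives a comparison at each cap, and the exceptional case reduces to a quadratic inequality. The perturbation in part~(c) is the counterpart of the one in their Corollary~2.

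\subsection{Further related work and organization}

The gains from trade of uncapped seller-offering are studied in~\cite{BM16}. Price caps are also central to monopoly regulation without transfers, where they are shown to be optimal under conditions on demand and cost~\cite{AM08,AB22}. Theorem~\ref{thm:main} imposes no such conditions and compares with the first best.

Section~\ref{sec:prelim} describes the seller's best responses. Section~\ref{sec:reduce} reduces the guarantee to a control problem, which Section~\ref{sec:solve} solves. Section~\ref{sec:ratio} identifies and evaluates the constant, and Section~\ref{sec:extremal} gives the matching instances.

\section{Preliminaries and best responses}\label{sec:prelim}

Write $Q(p):=\Pp(B\ge p)$ and $C(p):=\E[(B-p)_+]=\int_p^\infty Q$. At cost $s$ the first-best welfare is $s+C(s)$. An offer $q\ge s$ gives welfare $s+G(s,q)$, where the \emph{gain}
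\[
G(s,q):=\E[(B-s)\one\{B\ge q\}]=C(q)+(q-s)Q(q)
\]
is the buyer's surplus plus the seller's profit. On $\{s\le q\}$ it is nonincreasing in both arguments.

Let $0\le s\le p$ and $C(s)>0$. The profit $(q-s)Q(q)$ is upper semicontinuous on $[s,p]$, so it has a largest maximizer $\pi(s,p)$ there. Put
\[
\Gamma(s,p):=G(s,\pi(s,p)),\qquad\text{so that}\quad \Gamma(s,s)=C(s).
\]

\begin{lemma}[Gain under a cap]\label{lem:gain}
\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item $\pi$ is nondecreasing and $\Gamma$ is nonincreasing in each argument.
\item $\Gamma(s,p)\ge C(p)+(z-s)_+Q(z)$ for all $z\le p$.
\item Under any tie-breaking rule, every seller generates a nonnegative gain. If $s<p$ and $C(s)>0$, her gain under the cap $p$ is at least $\Gamma(s,p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
When the cap rises, the largest maximizer either stays the same or moves above the old cap. Next let $s<s'$, and suppose that $q':=\pi(s',p)$ is less than $q:=\pi(s,p)$. Subtracting $(s'-s)Q(q)\le(s'-s)Q(q')$ from $(q-s)Q(q)\ge(q'-s)Q(q')$ shows that $q$ is also optimal for $s'$, a contradiction. The monotonicity of $G$ now gives~(i).

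For~(ii), the buyer's surplus is at least $C(p)$ and the optimal profit is at least $(z-s)_+Q(z)$. For~(iii), an optimal offer that is accepted with positive probability is at least $s$. If $s<p$ and $C(s)>0$, the optimal profit is positive, so the seller makes an offer in $(s,\pi(s,p)]$.
\end{proof}

The \emph{revenue envelope} $\rho(p):=\max_{q\le p}qQ(q)$ is the profit of the zero-cost seller under the cap $p$.

\begin{lemma}[Revenue envelope]\label{lem:envelope}
For $p\le p'$ we have $0\le\rho(p')-\rho(p)\le\int_p^{p'}Q$. If $\rho(p)>0$, then
\[
\rho(p)\le C(0)-C(p)\le\rho(p)+\rho(p)\log\frac p{\rho(p)}\le\rho(p)+\frac pe .
\]
\end{lemma}

\begin{proof}
For $q\in[p,p']$ we have $qQ(q)=pQ(q)+(q-p)Q(q)\le\rho(p)+\int_p^qQ$. This gives the first claim, and its case $p=0$ gives the left inequality in the display. For the other two, integrate $Q(t)\le\min\{1,\rho(p)/t\}$ over $[0,p]$ and use $\log u\le u/e$.
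\end{proof}

\section{Reduction to a variational problem}\label{sec:reduce}

Fix $h>0$ and put $T(s):=C(s)-hs$. A seller with cost $s$ obtains a $(1+h)^{-1}$ fraction of her first-best welfare exactly when her gain is at least $T(s)/(1+h)$. The function $T$ is decreasing and $(1+h)$-Lipschitz.

\subsection{Greedy caps and the zero-cost seller}\label{sec:greedy}

A \emph{profile} consists of a buyer, costs $0=x_0<x_1<\dots<x_N$ with $T(x_N)>0$, and weights $f_0=1$, $f_1,\dots,f_N\ge0$ such that
\begin{equation}\label{eq:profile}
\sum_{i\le j}f_i\,\Gamma(x_i,x_j)\le C(0)\qquad(0\le j\le N).
\end{equation}
Its \emph{value} is $C(0)^{-1}\sum_if_iT(x_i)$. Rescaling the buyer's values and the costs by a common factor preserves profiles and their values. The zero-cost seller alone makes \eqref{eq:profile} tight at $j=0$, and she contributes $1$ to the value.

\begin{lemma}[Greedy caps]\label{lem:greedy}
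Suppose that every profile has value at most $1+h$. Then for every $F_B$ and $\delta>0$, some finitely supported random cap gives each cost $s$ expected welfare at least $(s+C(s))/(1+h)-\delta$.
\end{lemma}

\begin{proof}
Let $s_i:=i\delta$, and let $s_1,\dots,s_n$ be the positive grid points at which $T>0$. For $i=n,\dots,1$ define
\[
\lambda_i:=\frac1{C(s_i)}\Bigl(T(s_i)-\sum_{j>i}\lambda_j\Gamma(s_i,s_j)\Bigr)_+ .
\]
Then $\sum_{j\ge i}\lambda_j\Gamma(s_i,s_j)\ge T(s_i)$, with equality whenever $\lambda_i>0$.

We claim that $\sum_j\lambda_j\le1+h$. Assume $n\ge1$, and list the grid points of positive weight as $x_0<\dots<x_N$, with weights $\mu_0,\dots,\mu_N$. Define $f_0,\dots,f_N$ successively by
\[
\sum_{i\le j}f_i\,\Gamma(x_i,x_j)=C(x_0).
\]
Then $f_0=1$, and $f_j\ge0$ because $\Gamma$ is nonincreasing in the cap. Exchanging the order of summation gives
\[
C(x_0)\sum_j\mu_j=\sum_if_i\sum_{j\ge i}\mu_j\Gamma(x_i,x_j)=\sum_if_iT(x_i).
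\]
Now replace $B$ by $(B-x_0)_+$ and each $x_i$ by $x_i-x_0$. This preserves all the numbers $C(x_i)$ and $\Gamma(x_i,x_j)$, and it raises each $T(x_i)$ by $hx_0$. We obtain a profile of value at least $\sum_j\mu_j$, which proves the claim.

Choose the cap $s_j$ with probability $\lambda_j/(1+h)$, and the cap $0$ with the remaining probability. Given a cost $s$, let $s_i$ be the first grid point strictly above it. By Lemma~\ref{lem:gain}, if $i\le n$ the seller gains at least $\Gamma(s_i,s_j)$ under each cap $s_j$ with $i\le j\le n$. Her expected gain is therefore at least $T(s_i)/(1+h)$. This also holds when $i>n$, since then $T(s_i)\le0$. Finally, $T(s_i)\ge T(s)-(1+h)\delta$.
\end{proof}

\subsection{Ironing the buyer}\label{sec:iron}

A profile with $N=0$ has value $1$. Fix a profile with $N\ge1$, and let $z_j:=\pi(0,x_j)$ for $j\ge1$. Then $0<z_1\le\dots\le z_N$, and $\rho$ equals $z_jQ(z_j)$ throughout $[z_j,x_j]$. Also $Q>0$ on $[0,x_N]$, because $C(x_N)>0$.

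\begin{lemma}[Ironed buyer]\label{lem:iron}
There are a nonincreasing function $\widetilde Q:(0,\infty)\to(0,1]$, with $t\widetilde Q(t)$ nondecreasing, and a strictly increasing map $y:[z_1,x_N]\to(0,\infty)$ with the following properties. Here $\widetilde C(t):=C(0)-\int_0^t\widetilde Q$.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item $\widetilde C(y(p))=C(p)$ and $y(p)\widetilde Q(y(p))=\rho(p)$.
\item The ratio $y(p)/p$ is nonincreasing and at most $1$.
\item $C(z_j)-C(x_j)=\rho(x_j)\log\bigl(y(x_j)/y(z_j)\bigr)$ for $j\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho_1:=\rho(z_1)$. By Lemma~\ref{lem:envelope}, there is $y(z_1)\in[\rho_1,z_1]$ with
\[
\int_0^{y(z_1)}\min\{1,\rho_1/t\}\dd t=C(0)-C(z_1).
\]
Let $\widetilde Q(t):=\min\{1,\rho_1/t\}$ for $t\le y(z_1)$. For $p\in[z_1,x_N]$ define
\[
y(p):=y(z_1)\exp\int_{z_1}^p\frac{Q(t)}{\rho(t)}\dd t,\qquad \widetilde Q(y(p)):=\frac{\rho(p)}{y(p)},
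\]
and let $\widetilde Q(t):=\rho(x_N)/t$ for $t\ge y(x_N)$. The function $t\widetilde Q(t)$ is continuous and nondecreasing. By Lemma~\ref{lem:envelope}, $\rho$ is Lipschitz, and almost everywhere
\[
(\log\rho)'\le\frac Q\rho=(\log y)'\le\frac1p .
\]
The first inequality shows that $\widetilde Q$ is nonincreasing, and the last gives~(ii). Since $\widetilde Q(y(p))y'(p)=Q(p)$, we get~(i). Part~(iii) holds because $\rho$ is constant on $[z_j,x_j]$.
\end{proof}

Move the sellers to $y_0:=0$ and $y_i:=y(x_i)$ for $i\ge1$. Their total gain from the fixed price $t$, against the ironed buyer, is
\[
\widetilde g(t):=\sum_{i:\ y_i\le t}f_i\bigl(\widetilde C(t)+(t-y_i)\widetilde Q(t)\bigr).
\]
Call an index $l\ge1$ \emph{heavy} if $\sum_{i\le l}f_iy_i>y_l$.

\begin{lemma}[Comparison at each cap]\label{lem:compare}
If $j\ge1$ and no index below $j$ is heavy, then $\widetilde g(y_j)\le C(0)$.
\end{lemma}

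\begin{proof}
Write $z:=z_j$, $\bar\rho:=\rho(x_j)=zQ(z)$, and $\Delta:=C(z)-C(x_j)$. Put $\Pi(t):=\sum_if_i(1-y_i/t)_+$. By Lemma~\ref{lem:iron}(i),
\[
\widetilde g(y_j)=C(x_j)\sum_{i\le j}f_i+\bar\rho\,\Pi(y_j).
\]
For almost every $t<y_j$, the hypothesis gives $\Pi'(t)=t^{-2}\sum_{y_i<t}f_iy_i\le1/t$. Hence Lemma~\ref{lem:iron}(iii) yields
\[
\bar\rho\,\Pi(y_j)\le\bar\rho\,\Pi(y(z))+\Delta .
\]
By Lemma~\ref{lem:iron}(ii), $y_i/y(z)\ge x_i/z$ whenever $x_i\le z$. If $x_i>z$, then $y_i>y(z)$. Thus $\bar\rho\,\Pi(y(z))\le\sum_if_i(z-x_i)_+Q(z)$, and so
\[
\widetilde g(y_j)\le\Delta+\sum_{i\le j}f_i\bigl(C(x_j)+(z-x_i)_+Q(z)\bigr).
\]
By Lemma~\ref{lem:gain}(ii), the $i$th bracket is at most $\Gamma(x_i,x_j)$. For $i=0$ there is a slack of exactly $\Delta$, because $\Gamma(0,x_j)=C(z)+zQ(z)$. Since $f_0=1$, this slack absorbs the term $\Delta$, and \eqref{eq:profile} completes the proof.
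\end{proof}

A heavy index forces most of the positive-cost weight to sit where $T$ is small. Such profiles can be bounded without solving any optimization problem.

\begin{lemma}[Heavy profiles]\label{lem:heavy}
Let $h\ge0.28$. A profile with a heavy index has value at most $1+h$.
\end{lemma}

\begin{proof}
We first bound the total weight. At the cap $x_N$, Lemma~\ref{lem:gain}(ii) gives $\Gamma(0,x_N)\ge C(x_N)+\rho(x_N)$ and $\Gamma(x_i,x_N)\ge C(x_N)$. By \eqref{eq:profile} and Lemma~\ref{lem:envelope}, $C(x_N)\sum_{i\ge1}f_i\le x_N/e$. Since $C(x_N)>hx_N$,
\begin{equation}\label{eq:total}
\sum_{i\ge1}f_i\le\frac1{eh}<1.32 .
\end{equation}

Let $l$ be the first heavy index, and rescale so that $C(x_l)=1$. Then $y_l\le x_l<1/h<3.58$. Put
\[
\bar\rho:=\rho(x_l),\qquad d:=C(0)-2-\bar\rho,\qquad
\sigma:=\sum_{i=1}^lf_i,\qquad w:=\sum_{i=1}^lf_i\Bigl(1-\frac{y_i}{y_l}\Bigr).
\]
Heaviness means $\sigma-w>1$. Lemma~\ref{lem:compare} applies with $j=l$ and reads $\sigma+\bar\rho w\le1+d$. Therefore
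\begin{equation}\label{eq:w}
0\le(1+\bar\rho)w<d .
\end{equation}
Integrating $\widetilde Q(t)\le\min\{1,\bar\rho/t\}$ over $[0,y_l]$ gives $1+d\le\bar\rho\log(y_l/\bar\rho)$. The inequalities $\log u\le u/e$ and $\log u\le1+u/e^2$ then give
\begin{equation}\label{eq:d}
\frac{y_l}e\ge1+d,\qquad \bar\rho\ge1+d-\frac{y_l}{e^2}\ge d+\frac12 .
\end{equation}

For $1\le i\le l$ we have $T(x_i)\le\widetilde C(y_i)-hy_i\le(1-hy_l)+(1+h)(y_l-y_i)$. For $i>l$ we have $T(x_i)\le1-hy_l$. Summing and using \eqref{eq:total}--\eqref{eq:d},
\[
\sum_{i\ge1}f_iT(x_i)\le\frac{1-hy_l}{eh}+(1+h)y_lw\le0.32-d+\frac{4.58\,d}{1.5+d}.
\]
On the other hand, $hC(0)=h(2+d+\bar\rho)\ge0.7+0.56\,d$. Subtracting the first bound from the second gives
\[
\frac{1.56\,d^2-1.86\,d+0.57}{1.5+d},
\]
which is positive because the numerator has negative discriminant. Thus the sellers with positive cost contribute less than $h$ to the value.
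\end{proof}

\subsection{The control problem}

Put $L:=1/h$. Let $\Qc_h$ be the set of functions $Q:(0,L]\to[0,1]$ such that $Q$ is nonincreasing and $tQ(t)$ is nondecreasing. For $Q\in\Qc_h$ we write
\begin{equation}\label{eq:states}
C(t):=1+\int_t^LQ,\qquad Y(t):=\int_t^LQ^2,\qquad R(t):=\int_0^t\frac1{C^2},\qquad
\phi:=\frac{h-Y+QC}{C^2},
\end{equation}
and
\begin{equation}\label{eq:J}
\J_h(Q):=\int_0^L\phi=\log C(0)+\int_0^L\frac{h-Y}{C^2}.
\end{equation}
The function $\phi$ is the fixed-price density of~\cite{LRW23}. We verify the property that we need.

\begin{lemma}[Price density]\label{lem:density}
For $Q\in\Qc_h$ we have $\phi>0$, and
\begin{equation}\label{eq:density}
\int_s^L\bigl(C(t)+(t-s)Q(t)\bigr)\phi(t)\dd t=C(s)-hs\qquad(0\le s\le L).
\end{equation}
\end{lemma}

\begin{proof}
Since $Q$ is nonincreasing, $Y\le Q\cdot(C-1)$, so $\phi>0$. The function $X:=(h-Y)/C$ satisfies $X'=Q\phi$, $X(L)=h$ and $C\phi=Q+X$. The derivative of the left side of \eqref{eq:density} is therefore
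\[
-C(s)\phi(s)-\int_s^LQ\phi=-Q(s)-h .
\]
This is also the derivative of the right side, and both sides vanish at $L$.
\end{proof}

\begin{corollary}[Universal reduction]\label{cor:reduce}
If $h\ge0.28$ and $\sup_{\Qc_h}\J_h\le1+h$, then every profile has value at most $1+h$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:heavy}, we may assume that $N\ge1$ and that no index is heavy. Because $\widetilde Q$ is nonincreasing, each summand of $\widetilde g(t)$ is nonincreasing for $t\ge y_i$. Also $\widetilde g(0+)=C(0)$. Lemma~\ref{lem:compare} therefore gives $\widetilde g\le C(0)$ everywhere.

Since $\widetilde C(y_N)=C(x_N)>hy_N$, the equation $\widetilde C(t)=ht$ has a solution above $y_N$. Rescale so that this solution is $L$. Then $\widetilde Q$ restricts to an element of $\Qc_h$, and $\widetilde C$ is its transform in \eqref{eq:states}. With $\phi$ the corresponding density, Lemma~\ref{lem:density} gives
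\[
\sum_if_iT(x_i)\le\sum_if_i\bigl(\widetilde C(y_i)-hy_i\bigr)=\int_0^L\widetilde g\,\phi\le C(0)\,\J_h(\widetilde Q).\qedhere
\]
\end{proof}

\section{Global solution of the variational problem}\label{sec:solve}

For $0\le r\le L$, let $Q_r(t):=\min\{1,r/t\}$ be the \emph{equal-revenue control}. We show that every maximizer of $\J_h$ has this form. For $r>0$ we use the abbreviations
\begin{equation}\label{eq:abbr}
\tau:=\log\frac1{hr},\qquad c:=1+r\tau,\qquad b:=c+r .
\end{equation}
Under the control $Q_r$, we have $C(r)=c$ and $C(0)=b$.

\subsection{Existence and the switching function}

\begin{lemma}[First-order condition]\label{lem:first}
The functional $\J_h$ attains its maximum on $\Qc_h$. A maximizer $Q$ satisfies
\begin{equation}\label{eq:first}
\int_0^L\Psi\cdot(\overline Q-Q)\le0\quad\text{for all }\overline Q\in\Qc_h,
\qquad
\Psi(t):=\frac1{C(0)}-2Q(t)R(t)-2\int_0^t\frac{h-Y}{C^3}.
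\end{equation}
The function $\Psi$ is locally Lipschitz on $(0,L]$, and almost everywhere
\begin{equation}\label{eq:Psiprime}
\Psi'=-2Q'R-\frac{2\phi}C\le-2\omega,\qquad\text{where}\quad\omega(t):=\frac{\phi(t)}{C(t)}-\frac{Q(t)R(t)}t .
\end{equation}
\end{lemma}

\begin{proof}
By Helly's theorem, a maximizing sequence has a pointwise convergent subsequence, and its limit lies in $\Qc_h$. Since $C\ge1$, dominated convergence shows that the limit is a maximizer.

The set $\Qc_h$ is convex. Moving in a direction $\xi$ changes $C(t)$ at rate $\int_t^L\xi$ and $Y(t)$ at rate $2\int_t^LQ\xi$. Differentiating \eqref{eq:J} and applying Fubini's theorem gives \eqref{eq:first}. The two monotonicity constraints make $Q$ locally Lipschitz, with $0\le-Q'\le Q/t$. Differentiating $\Psi$ gives \eqref{eq:Psiprime}.
\end{proof}

\begin{lemma}[Descent on the final arc]\label{lem:descent}
Let $h\ge0.28$ and $Q\in\Qc_h$, and suppose that $r:=LQ(L)>0$. Then $\omega(t)>0$ at every $t$ with $tQ(t)=r$.
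\end{lemma}

\begin{proof}
At such a point $t\ge r$, and $Q(u)=r/u$ on $[t,L]$. Hence $C(t)=1+r\log(L/t)$ and $Y(t)=rQ(t)-hr^2$. Convexity gives $C(u)\ge C(t)+(t-u)Q(t)$ for $u\le t$, so
\[
R(t)\le\frac t{C(t)\,(C(t)+r)} .
\]
Substituting, at the point $t$ we have
\[
C^3\omega\ge h-Y+QC-\frac{QC^2}{C+r}=h(1+r^2)-\frac{r^2Q}{C+r}.
\]
The function $t\mapsto t\,(1+r+r\log(L/t))$ increases on $[r,L]$, so $Q/(C+r)\le1/b$. It remains to check that $hb>r^2/(1+r^2)$.

Put $v:=hr\in(0,1]$, so that $hb=h+v(1-\log v)$. If $v\le0.4$, then $hb>1.9\,v>r/2\ge r^2/(1+r^2)$. If $v\ge0.4$, then $hb>0.28+0.76>1$.
\end{proof}

\subsection{The one-switch structure}

\begin{proposition}[Unique switch]\label{prop:switch}
For $h\ge0.28$, every maximizer of $\J_h$ equals $Q_r$ for some $r\in[0,L]$.
\end{proposition}

\begin{proof}
Let $Q$ be a maximizer and $r:=LQ(L)$. If $r=0$, then $Q=Q_0$. Otherwise let $t_\ast\in[r,L]$ be the first point at which $tQ(t)=r$. By Lemma~\ref{lem:descent} and the continuity of $\omega$, there is $t_0\in(0,t_\ast)$ such that $\Psi$ is strictly decreasing on $[t_0,L]$.

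\emph{The switching function is positive just before $t_\ast$.} Suppose that $\Psi(u)\le0$ for some $u\in(t_0,t_\ast)$. Then $\Psi<0$ on $(u,L]$. The control $\overline Q(t):=\min\{Q(t),uQ(u)/t\}$ lies in $\Qc_h$. It agrees with $Q$ up to $u$, and it is strictly smaller than $Q$ near $L$. This contradicts \eqref{eq:first}, so $\Psi>0$ on $(t_0,t_\ast)$.

\emph{It stays positive down to zero.} Let $(t_1,t_\ast)$ be the longest interval ending at $t_\ast$ on which $\Psi>0$. For $u\in(t_1,t_\ast)$, let $\overline Q$ equal $Q$ up to $u$ and $\min\{Q(u),r/t\}$ afterward. Then $\overline Q\in\Qc_h$ and $\overline Q\ge Q$, with equality outside $(u,t_\ast)$. Condition \eqref{eq:first} forces $\overline Q=Q$. Since $Q(t)<r/t$ before $t_\ast$, the control is constant on $(u,t_\ast)$, and hence on $(t_1,t_\ast)$. On this interval $\Psi'=-2\phi/C<0$. If $t_1>0$, continuity would give $\Psi(t_1)>0$, contrary to the choice of $t_1$. Thus $t_1=0$.

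Finally, $Q_r\ge Q$, with equality on $[t_\ast,L]$. Taking $\overline Q=Q_r$ in \eqref{eq:first} gives $Q=Q_r$.
\end{proof}

\subsection{Exact value of the control problem}

\begin{lemma}[Value of an equal-revenue control]\label{lem:value}
For $h>0$ and $0<r\le L$,
\begin{equation}\label{eq:closed}
\J_h(Q_r)=\log c-r+\frac{2r}b+(1+r^2)K=1+\Lambda(h,r),
\end{equation}
where
\begin{equation}\label{eq:K}
K:=hR(L)=\frac{e^{-\tau}}{cb}+\int_0^\tau\frac{e^{-x}}{(1+rx)^2}\dd x .
\end{equation}
Moreover, $0\le\Lambda(h,r)\le\log b$.
\end{lemma}

\begin{proof}
On $[0,r]$ we have $C=b-t$. On $[r,L]$ substitute $t=Le^{-x}$, so that $C=1+rx$. This gives \eqref{eq:K}. Next,
\[
h-Y=h(1+r^2)+\begin{cases}c-r-C&\text{on }[0,r],\\ -rQ_r&\text{on }[r,L].\end{cases}
\]
Inserting this in \eqref{eq:J} gives
\[
\J_h(Q_r)=\log b+(1+r^2)K+(c-r)\Bigl(\frac1c-\frac1b\Bigr)-\log\frac bc-r\Bigl(1-\frac1c\Bigr),
\]
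which simplifies to the middle expression in \eqref{eq:closed}.

Regard that expression as a function of $\tau$, with $r$ fixed. It equals $1$ at $\tau=0$. Since $\partial_\tau K=-re^{-\tau}/(cb^2)$, its derivative is
\[
\frac{r\,\bigl(c^2+r^2-(1+r^2)e^{-\tau}\bigr)}{cb^2}\ge0 .
\]
Integrating in $\tau$ gives the second equality in \eqref{eq:closed}, and shows that $\Lambda\ge0$. Lastly, $Y\ge0$ and $C\ge1$ in \eqref{eq:J} give $\J_h(Q_r)\le\log b+1$.
\end{proof}

Since $\J_h(Q_0)=1$, Proposition~\ref{prop:switch} and Lemma~\ref{lem:value} determine the value.

\begin{theorem}[Exact variational value]\label{thm:value}
For $h\ge0.28$, $\max_{\Qc_h}\J_h=1+V(h)$.
\end{theorem}

\section{The exact approximation ratio}\label{sec:ratio}

\subsection{The scalar equation}

\begin{lemma}[Unique fixed point]\label{lem:fixed}
The function $V$ is well defined, positive, continuous and nonincreasing. Hence $V(h)=h$ has exactly one solution $h_\star>0$.
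\end{lemma}

\begin{proof}
Put $v:=hr$. The bound $0\le\Lambda\le\log b$ shows that $\Lambda$ extends continuously, by zero, to $v=0$. Thus $V(h)$ is the maximum over $v\in[0,1]$ of a continuous function of $(h,v)$, and it is continuous. The integrand in \eqref{eq:Lambda} is positive for $x>0$ and does not involve $h$. Increasing $h$ shrinks both the interval of integration and the range of $r$. So $V$ is positive and nonincreasing, and the last assertion follows.
\end{proof}

\subsection{Numerical value}

With the exponential integral $E_1(x):=\int_x^\infty e^{-t}t^{-1}\dd t$, integration by parts in \eqref{eq:K} gives
\[
K=\frac{hr}{cb}+\frac1r-\frac hc-\frac{e^{1/r}}{r^2}\bigl(E_1(1/r)-E_1(c/r)\bigr).
\]
Table~\ref{tab:values} lists the values of \eqref{eq:closed} at twelve points. A curvature bound controls the function between them.

\begin{table}[ht]
\centering\small
\caption{Values $\Lambda_i=\Lambda(0.2834,r_i)$, to within $10^{-5}$, and upper bounds $\kappa_i$ for the function $\kappa$ of \eqref{eq:kappa} on $[r_i,r_{i+1}]$.}\label{tab:values}
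\smallskip
\begin{tabular}{@{}lcccccc@{}}
\toprule
$r_i$ & $0.06$ & $0.15$ & $0.2$ & $0.3$ & $0.4$ & $0.45$\\
$\Lambda_i$ & $0.15192$ & $0.22869$ & $0.24995$ & $0.27283$ & $0.28175$ & $0.28320$\\
$\kappa_i$ & $32.3$ & $10.8$ & $7.41$ & $4.27$ & $2.84$ & $2.40$\\
\midrule
$r_i$ & $0.48$ & $0.52$ & $0.6$ & $0.75$ & $1$ & $1.73$\\
$\Lambda_i$ & $0.28339$ & $0.28299$ & $0.28043$ & $0.27124$ & $0.24881$ & $0.16590$\\
$\kappa_i$ & $2.18$ & $1.94$ & $1.58$ & $1.14$ & $0.78$ & --\\
\bottomrule
\end{tabular}
\end{table}

\begin{proposition}[Enclosure]\label{prop:numeric}
We have $0.28337<h_\star\le0.28369$. Consequently $0.779<\alpha_\star<0.7792$.
\end{proposition}

\begin{proof}
Fix $h=0.2834$. The entry at $r=0.48$ gives $V(0.28337)\ge V(h)>0.28337$, which proves the lower bound. For the upper bound it suffices to show that $\Lambda(h,r)\le\overline\Lambda:=0.28369$ for all $r$.

\emph{Small $r$.} Since $\partial_rb=\tau\ge0$, for $r\le0.06$ we have $\Lambda\le\log b<0.27$.

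\emph{Large $r$.} The numerator in \eqref{eq:Lambda} is at most $x((1+r)^2+r^2x)\le x(1+r+rx)^2$. By Jensen's inequality,
\[
\Lambda\le\int_0^\tau\frac{rx}{1+rx}\dd x\le\tau\,\frac{r\tau}{2+r\tau}.
\]
For $r\ge1.73$ we have $\tau<0.713$ and $r\tau\le1/(eh)<1.3$, so $\Lambda<0.282$.

\emph{Intermediate $r$.} For each $t$, the transform $C(t)$ of $Q_r$ is concave and continuously differentiable in $r$. With $\zeta:=\partial_rC/C$, almost everywhere
\[
\partial_r^2\,\frac{1+r^2}{C^2}\ge\frac{2-8r\zeta+6(1+r^2)\zeta^2}{C^2}\ge0\qquad\text{when }r^2\le3 .
\]
Hence $(1+r^2)K$ is convex on $(0,\sqrt3]$. Direct differentiation gives
\[
\partial_r^2\log c=-\frac1{rc}-\frac{(\tau-1)^2}{c^2},\qquad
\partial_r^2\frac{2r}b=\frac2{b^2}-\frac{4(1+r)\tau}{b^3}\ge-\frac1{rb},
\]
where the last step uses $4(1+r)r\tau\le b^2$. Therefore
\begin{equation}\label{eq:kappa}
\partial_r^2\Lambda\ge-\kappa(r),\qquad\kappa(r):=\frac1{rc}+\frac{(\tau-1)^2}{c^2}+\frac1{rb}.
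\end{equation}
On $(0,1]$ we have $\tau>1$, so $c$ and $b$ increase and $\kappa$ decreases. On $[1,1.73]$ we have $c>2.23$, $b>3.26$ and $|\tau-1|<0.29$. This justifies the entries $\kappa_i$.

If $\Lambda$ exceeded $\overline\Lambda$ on $[r_i,r_{i+1}]$, its maximum there would be interior. Taylor's formula at that maximum would give
\[
\sqrt{\overline\Lambda-\Lambda_i}+\sqrt{\overline\Lambda-\Lambda_{i+1}}<(r_{i+1}-r_i)\sqrt{\kappa_i/2}.
\]
The table shows that this fails on each of the eleven intervals.
\end{proof}

\subsection{The universal guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Since $h_\star>0.28$, Theorem~\ref{thm:value} gives $\max\J_{h_\star}=1+h_\star$. By Corollary~\ref{cor:reduce}, every profile has value at most $1+h_\star$, and Lemma~\ref{lem:greedy} supplies the random cap. Averaging over $S$ shows that some cap in its support has welfare at least $\alpha_\star\OPT-\delta$. Let $\delta\downarrow0$.
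\end{proof}

\section{Matching extremal distributions}\label{sec:extremal}

Let $h:=h_\star$ and $L:=1/h$, and choose $r$ with $\Lambda(h,r)=h$. Let $C$, $R$ and $\phi$ be the functions \eqref{eq:states} for the control $Q_r$. Numerically, $r\approx0.48$ and $L\approx3.53$.

\subsection{The extremal pair}

Put $H:=Le^{1/r}$, and define the buyer $B_\star$ by
\[
\Pp(B_\star\ge t)=\begin{cases}\min\{1,r/t\},&0<t\le H,\\0,&t>H.\end{cases}
\]
Then $\E[(B_\star-L)_+]=r\log(H/L)=1$, so $\E[(B_\star-t)_+]=C(t)$ on $[0,L]$.

The seller is the equalizing seller of~\cite{LRW23,JGC26}. Let $\nu$ be the measure on $[0,L]$ with
\[
\nu[0,t]=(CR)'(t)=\frac1{C(t)}-Q_r(t)R(t).
\]
It has an atom $1/b$ at zero and the density $rR(t)/t^2$ on $(r,L)$. Put $M:=1/\nu[0,L]$, and let $S_\star$ have law $M\nu$, independently of $B_\star$.

\begin{lemma}[Fixed prices on the extremal pair]\label{lem:pair}
Let $m:=\E[S_\star]$. On $(S_\star,B_\star)$, every fixed price has expected gain at most $M$, and $\OPT=(1+h)(m+M)$.
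\end{lemma}

\begin{proof}
For $t\le L$ we have $\int(t-s)_+\dd\nu(s)=C(t)R(t)$, and therefore
\[
\int_{[0,t]}G(s,t)\dd\nu(s)=C(t)\,\nu[0,t]+Q_r(t)C(t)R(t)=1 .
\]
Each price in $[0,L]$ thus has gain $M$. A higher price excludes buyers without adding sellers, so its gain is at most $M$. Integrating \eqref{eq:density} against $M\nu$ gives
\[
\E[C(S_\star)]-hm=M\int_0^L\phi=M\J_h(Q_r)=(1+h)M .
\]
Since $\OPT=m+\E[C(S_\star)]$, the claim follows.
\end{proof}

\subsection{Menus and proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b), (c)]
Against $B_\star$, a seller with cost $s$ earns $(q-s)\min\{1,r/q\}$ from a price $q\in[s,H]$. This is nondecreasing in $q$, and strictly increasing when $s>0$. A price below $s$ makes a loss, and a price above $H$ is never accepted.

Suppose that ties are broken against welfare. Under a cap $p$, every trade then takes place at the price $\min\{p,H\}$. By Lemma~\ref{lem:pair}, $\CAP\le m+M=\alpha_\star\OPT$. Part~(a) gives the reverse inequality, which proves~(b).

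For~(c), replace $S_\star$ by $S_\star+\varepsilon$ with $\varepsilon>0$, and consider any menu $P$. We may assume that $P$ meets $[0,H]$, since otherwise there is no trade. All costs are now positive. Hence an optimal offer that can be accepted must equal $p:=\sup(P\cap[0,H])$, whatever the tie-breaking rule. The expected gain is at most
\[
\E\bigl[(B_\star-S_\star-\varepsilon)\one\{S_\star+\varepsilon\le p\le B_\star\}\bigr]
\le\E\bigl[(B_\star-S_\star)\one\{S_\star\le p\le B_\star\}\bigr]\le M .
\]
So the welfare is at most $m+\varepsilon+M$, while the first-best welfare is at least $(1+h)(m+M)$. The resulting bound on the ratio tends to $\alpha_\star$ as $\varepsilon\downarrow0$.

The instance is bounded, so after rescaling to $[0,1]$ the characterization~\cite[Proposition~2.6]{DS26} extends the bound to all buyer-dominant mechanisms. Conversely, every cap defines such a mechanism. Together with~(a), this proves~(c) and gives $\acap=\alpha_\star$ under every tie-breaking rule. The uniqueness of $h_\star$ and the enclosure are Lemma~\ref{lem:fixed} and Proposition~\ref{prop:numeric}.
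\end{proof}

\section{Conclusion}

The best price cap guarantees exactly $1/(1+h_\star)=0.779\ldots$ of the first-best welfare, and no buyer-dominant mechanism guarantees more. The worst buyer has a truncated equal-revenue distribution, against which the seller never uses her freedom to lower the price. For other buyers that freedom does get used, and the gains created by the lowest-cost seller suffice to offset their departure from this shape.

Two extensions are not covered by our result. One allows the seller to choose among lotteries over prices. The other allows the designer to decide, after seeing both distributions, which side makes the offer.

\begin{thebibliography}{99}\small

\bibitem{AM08} R.~Alonso and N.~Matouschek. Optimal delegation. \emph{Review of Economic Studies} 75 (2008), 259--293.

\bibitem{AB22} M.~Amador and K.~Bagwell. Regulating a monopolist with uncertain costs without transfers. \emph{Theoretical Economics} 17 (2022), 1719--1760.

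\bibitem{Bel26} S.~Bellam. Improved welfare bounds for buyer-offering with a reserve in bilateral trade. arXiv:2612.03036, 2026.

\bibitem{BN26} S.~Bellam and K.~Nara. The exact welfare guarantee of buyer-offering with a reserve in bilateral trade. arXiv:2612.34161, 2026.

\bibitem{BD21} L.~Blumrosen and S.~Dobzinski. (Almost) efficient mechanisms for bilateral trading. \emph{Games and Economic Behavior} 130 (2021).

\bibitem{BM16} L.~Blumrosen and Y.~Mizrahi. Approximating gains-from-trade in bilateral trading. In \emph{WINE}, 2016.

\bibitem{CW23} Y.~Cai and J.~Wu. On the optimal fixed-price mechanism in bilateral trade. In \emph{STOC}, 2023.

\bibitem{DS24} S.~Dobzinski and A.~Shaulker. Bilateral trade with correlated values. In \emph{STOC}, 2024.

\bibitem{DS26} S.~Dobzinski and A.~Shaulker. Welfare maximization in bilateral trade: Improved approximation guarantees beyond the fixed price barrier. arXiv:2606.04890, 2026.

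\bibitem{JGC26} T.~Jiang, M.~Gao, and S.~Cai. The exact approximation ratio of the optimal fixed-price mechanism in bilateral trade. arXiv preprint, September 2026.

\bibitem{Jun26} Jung. An upper bound for seller-offering with a price cap, 2026. Quoted from the account in~\cite[Section~1]{BN26}, where it is reference [Jun26c].

\bibitem{KPV22} Z.~Y. Kang, F.~Pernice, and J.~Vondr\'ak. Fixed-price approximations in bilateral trade. In \emph{SODA}, 2022.

\bibitem{LSD26} T.~Lin, Y.~Shi, K.~Dong, J.~Li, S.~Yu, and H.~Zhang. The exact welfare guarantee of fixed-price bilateral trade. arXiv:2609.35888, 2026.

\bibitem{LQW26} Z.~Liu, Y.~Qin, and Z.~Wang. Sharp second-best welfare in bilateral and matching markets. arXiv:2609.37366, 2026.

\bibitem{LRW23} Z.~Liu, Z.~Ren, and Z.~Wang. Improved approximation ratios of fixed-price mechanisms in bilateral trades. In \emph{STOC}, 2023.

\bibitem{MS83} R.~B. Myerson and M.~A. Satterthwaite. Efficient mechanisms for bilateral trading. \emph{Journal of Economic Theory} 29 (1983), 265--281.

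\end{thebibliography}

\end{document}
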